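\documentclass{amsart}
\usepackage{amsmath, amssymb}

\def\cb{\operatorname{cb}}
\def\acl{\operatorname{acl}}
\def\dcl{\operatorname{dcl}}
\def\tp{\operatorname{tp}}
\def\stp{\operatorname{stp}}
\def\ccm{\operatorname{CCM}}
\def\dcf{\operatorname{DCF}_0}
\def\Int{\operatorname{Int}}
\def\aut{\operatorname{Aut}}
\def\trd{\operatorname{trd}}
\def\alg{\operatorname{alg}}
\def\lin{\operatorname{lin}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\C{\mathcal{C}}
\def\U{\mathcal{U}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
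\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title[Variation and descent]{Variation and descent\\ for algebraic reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a stationary finite rank type that is not almost internal to an invariant family $\PP$.
Moosa and Pillay proved that all fibrations of $p$ are over $\PP$ exactly when the fibre of its $\PP$-reduction has no proper fibrations and does not almost descend.
Here non-descent is strengthened in two ways: the reduction has maximal variation, and every almost $\PP$-internal extension of $p$ is confined to a fibre.
Both hold in general when the fibre is not almost $\PP$-internal.
Over a model, with $\PP$ a pure algebraically closed field of characteristic zero, the first always holds and the second can fail only if the binding group has a unipotent radical.
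In that setting it is also shown that the reduction of \emph{every} finite rank type almost descends to a unique smallest base.
The results are applied to compact complex spaces, and their sharpness is tested in differentially closed fields.
A compact K\"ahler fivefold is constructed that satisfies these conditions and refutes the conjecture that the theory of compact K\"ahler manifolds is nonmultidimensional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
The meromorphic functions on a compact complex manifold $X$ define its algebraic reduction $f:X\to B$.
Stability theory has a counterpart for any stationary finite rank type $p=\tp(a/A)$ and any $A$-invariant family $\PP$ of partial types.
Let $I$ be the set of elements whose strong type over $A$ is almost $\PP$-internal.
The \emph{$\PP$-reduction} of $a$ is a tuple $b$ with $\dcl(Ab)=\dcl(Aa)\cap I$, and $q=\tp(a/Ab)$ plays the role of the general fibre.
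One recovers $f$ by working in the theory $\ccm$ of compact complex spaces, with $\PP$ the projective line.

Campana, Oguiso and Peternell~\cite{cop} observed that every lower-dimensional meromorphic image of a generalised hyperk\"ahler manifold is algebraic.
Moosa and Pillay~\cite{mp} studied the corresponding property of types, that \emph{all fibrations of $p$ are over $\PP$}.
Their main theorem says that, for $p$ not almost $\PP$-internal, it holds if and only if $q$ has no proper fibrations and does not almost descend to a smaller base.
The last condition amounts to:
\begin{itemize}
\item[(1)]
If $a'\in\dcl(Aa)$ and $a\in\acl(Aa'b)$, then $b\in\acl(Aa')$.
\end{itemize}
Geometrically, (1) is a statement about images of $X$.
It leaves open whether $f$ might descend after passing to a finite cover of $X$, or after an algebraic base change.
What excludes this is the following, which we call \emph{maximal variation}:
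\begin{itemize}
\item[(2)]
If $a'$ is any tuple interalgebraic with $a$ over $I$, then $b\in\acl(Aa')$.
\end{itemize}
Stronger again is the condition that algebraic subvarieties through a generic point of $X$ lie in fibres of $f$:
\begin{itemize}
\item[(3)]
If $a'$ is any tuple with $\stp(a/Aa')$ almost $\PP$-internal, then $b\in\acl(Aa')$.
\end{itemize}
Our aim is to replace~(1) by~(2) and~(3) in the theorem of Moosa and Pillay.
For arbitrary $A$ and $\PP$, Theorem~\ref{general} gives~(2) unless all realisations of $q$ are interalgebraic over $I$, and gives~(3) unless $q$ is almost $\PP$-internal.
The remaining cases include that of abelian fibres.
We treat them when $A$ is a model and $\PP$ is a pure algebraically closed field of characteristic zero, as in $\ccm$ and in the theory $\dcf$ of differentially closed fields.
There Theorem~\ref{main} gives~(2) without exception, and~(3) unless the binding group has a unipotent radical.
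Examples~\ref{exunipotent} and~\ref{exheisenberg} show that neither this exception nor the hypothesis on $A$ can be removed.

The main step is a result that makes no assumption about fibrations:
\begin{itemize}
\item[(4)]
For any finite rank type over a model, and $\PP$ a field as above, there is a smallest relatively algebraically closed subset of $\dcl(Ab)$ to which $q$ almost descends. Its algebraic closure depends only on $\acl(aI)$.
\end{itemize}
This is Theorem~\ref{canonical}.
The difficulty is that descent is a matter of definable closure, whereas~(2) is a matter of algebraic closure.
One has to make a Galois-invariant choice from a continuous family of descents, and we do so by a fixed point lemma for algebraic groups.
Section~\ref{ccm-section} gives the geometric content of~(2), (3) and~(4).

When the fibres of $f$ are simple of algebraic dimension zero, one might expect them to have constant moduli as soon as $X$ is K\"ahler.
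Campana~\cite[\S1.4]{campana06} asked whether this is so, and proved it for hyperk\"ahler manifolds and for general tori.
A weak form, with correspondences in place of isomorphisms, is the nonmultidimensionality conjecture~\cite[Conjecture~II]{mpk}.
Theorem~\ref{multi} gives a counterexample to both, and all of its fibrations are over the projective line.

Several earlier works are close to this one.
Chatzidakis~\cite{chatzidakis} showed, under the canonical base property and in analogy with Campana's algebraic coreduction, that there is a least algebraically closed set over which a given tuple is almost internal.
Chatzidakis and Hrushovski~\cite{ch} proved that modular, and primitive, algebraic dynamics descend to a given field, up to isogeny, once they are dominated by dynamics over it.
Propositions~\ref{foreign} and~\ref{vertical} are in that spirit, though they do not assume the canonical base property.
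Lemma~\ref{eliminate} is a form of Wagner's elimination of finite rank ultraimaginaries~\cite{wagner}.
Jaoui and Moosa~\cite{jm} refined the results of~\cite{mp} on types with no proper fibrations using binding groups, and Jaoui, Jimenez and Pillay~\cite{jjp} studied when a fibration with internal fibres is uniformly internal or splits.
As far as we know, the theorems described above do not appear in these works.

\bigskip
\section{Variation}
\label{variation-section}

\noindent
We work in a saturated model $\U=\U^{\operatorname{eq}}$ of a superstable theory, with the notation of~\cite{pillay96}.
Fix a set $A$ and an $A$-invariant family $\PP$ of partial types of finite $U$-rank.
Tuples may be infinite if they are algebraic over $A$ and a finite subtuple.
Almost internality to an invariant family is preserved by extensions, nonforking restrictions, concatenation and algebraic closure, and we use this freely.

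Put $I=\Int_A(\PP)=\{x:\stp(x/A)\text{ is almost $\PP$-internal}\}$ and $\rho(x)=\dcl(Ax)\cap I$.
Then $x\ind_{\rho(x)}I$, see~\cite[Remark~3.3]{mp}, and so $\acl(Ax)\cap I=\acl(\rho(x))$.
Throughout the paper $p=\tp(a/A)$ is stationary of finite $U$-rank,
$$\dcl(Ab)=\rho(a),\qquad\text{and}\qquad q=\tp(a/Ab).$$
The letter $E$ denotes a small set containing $A$.

The following terminology is from~\cite{mp}.
The type $q$ has \emph{no proper fibrations} if $a\in\acl(Abx)$ for all $x\in\dcl(Aa)\setminus\acl(Ab)$.
\emph{All fibrations of $p$ are over $\PP$} if $a\in\acl(Ax)$ for all $x\in\dcl(Aa)\setminus I$.
For $A\subseteq B\subseteq\dcl(Ab)$, the type $q$ \emph{almost descends to $B$} if there is an $Ab$-definable finite-to-one map from $q(\U)$ onto the realisations of the nonforking extension to $Ab$ of a stationary type over $B$.

\begin{fact}[Proposition~2.3, Claim~3.7 and Theorem~3.6 of~\cite{mp}]
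\label{mpfact}
\
\begin{itemize}
\item[(a)]
If $q$ has no proper fibrations then it is almost internal to a minimal type.
\item[(b)]
$q$ almost descends to $B$ if and only if there is $a_0\in\dcl(Aa)$ with $a\in\acl(Aba_0)$ and $\rho(a_0)\subseteq\dcl(B)$.
\item[(c)]
Suppose $p$ is not almost $\PP$-internal.
Then all fibrations of $p$ are over $\PP$ if and only if $q$ has no proper fibrations and almost descends to no relatively algebraically closed proper subset of $\dcl(Ab)$ containing $A$.
\end{itemize}
\end{fact}

We need canonical parameters for equivalence relations that are merely invariant.
The next lemma is essentially in~\cite{wagner}; we prove the form that we use.

\begin{lemma}
\label{eliminate}
Let $\sim$ be an $A$-invariant equivalence relation on $p(\U)$.
There is $u\in\dcl(Aa)$ such that, for every $E$, we have $u\in\acl(E)$ if and only if all realisations of $\stp(a/E)$ are equivalent.
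\end{lemma}

\begin{proof}
Choose $y\sim a$ with $m=U(y/Aa)$ maximal, and let $w=\cb(\stp(y/Aa))$.
By invariance, $U(x'/Ax)\leq m$ whenever $x\sim x'$.
Given $z\sim a$, let $y'\models\stp(y/Aa)$ be independent from $z$ over $Aa$.
Then $y'\sim z$, so $U(y'/Az)\leq m=U(y'/Aaz)$, and $y'\ind_{Az}a$.
Thus $w\in\acl(Az)$ for every $z\sim a$.
If all realisations of $\stp(a/E)$ are equivalent, taking for $z$ one that is independent from $a$ over $E$ gives
$$w\in\acl(Aa)\cap\acl(Az)\subseteq\acl(E).$$

An independent pair of realisations of $\stp(y/Aw)$ is conjugate over $A$ to an independent pair of realisations of $\stp(y/Aa)$, so its members are equivalent.
By transitivity, all realisations of $\stp(y/Aw)$ are equivalent.
Let $w'$ be the image of $w$ under an $A$-automorphism taking $y$ to $a$.
All realisations of $\stp(a/Aw')$ are equivalent, so $w\in\acl(Aw')$.
As $U(w/A)=U(w'/A)$ is finite, $\acl(Aw)=\acl(Aw')$.

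So $\acl(Aw)$ is the least algebraically closed $E$ for which all realisations of $\tp(a/E)$ are equivalent.
In particular it is invariant under $\aut(\U/Aa)$.
Take a finite subtuple of $w$ over which, with $A$, it is algebraic, and let $u$ code the finite set of $Aa$-conjugates of that subtuple.
\end{proof}

\begin{definition}
Tuples $x,y$ are \emph{$\PP$-equivalent}, written $x\approx y$, if $\acl(xI)=\acl(yI)$.
The \emph{core} of $a$ is the element $u$ given by Lemma~\ref{eliminate} for $\approx$.
The \emph{modulus} of $a$ is the $\PP$-reduction $c$ of its core, so that $\dcl(Ac)=\rho(u)\subseteq\dcl(Ab)$.
We say that $p$ has \emph{maximal variation} if $b\in\acl(Ac)$.
\end{definition}

The letters $u$ and $c$ keep this meaning from now on.

\begin{lemma}
\label{core}
\begin{itemize}
\item[(a)]
If $a'\approx a$ then $u\in\acl(Aa')$ and $c\in\acl(\rho(a'))$.
\item[(b)]
There is $a'\models p$ with $a'\approx a$ and $\acl(\rho(a))\cap\acl(\rho(a'))=\acl(Ac)$.
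\item[(c)]
$\stp(a/Au)$ is almost $\PP$-internal.
\item[(d)]
If $q$ almost descends to $B$ then $c\in\acl(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $a'\approx a$ then every realisation of $\stp(a/Aa')$ is $\PP$-equivalent to $a'$.
So $u\in\acl(Aa')$ and $c\in\acl(Aa')\cap I$, which is~(a).
Now let $a'\models\stp(a/Au)$ be independent from $a$ over $Au$.
Then $a'\approx a$ and $\acl(Aa)\cap\acl(Aa')=\acl(Au)$.
Intersecting with $I$ gives~(b).
As $a\in\acl(a'I)$, the nonforking extension $\stp(a/Aua')$ is almost $\PP$-internal, giving~(c).
For~(d), apply~(a) to the tuple $a_0$ of Fact~\ref{mpfact}(b).
\end{proof}

By~(a) and~(b), maximal variation is condition~(2) of the introduction, and it is enough to test that condition on realisations of $p$.

Let $\mathbf R$ be the family of minimal types, over sets containing $A$, that are not almost $\PP$-internal.

\begin{proposition}
\label{foreign}
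Suppose $q$ is almost $\mathbf R$-internal.
Then $\stp(a/E)$ is almost $\PP$-internal if and only if $u\in\acl(E)$.
\end{proposition}

\begin{proof}
Right to left is Lemma~\ref{core}(c).
For the converse, note first that for $C\supseteq A$:
\begin{itemize}
\item[$(*)$]
If $\stp(x/C)$ is almost $\PP$-internal and $\stp(y/C)$ is almost $\mathbf R$-internal, then $x\ind_Cy$.
\end{itemize}
Indeed, after extending $C$ independently from $xy$, we have $y\in\acl(Cy_1\dots y_n)$, where each $\stp(y_i/Cy_{<i})$ is a nonforking extension of a member of $\mathbf R$.
Such a type is not almost $\PP$-internal, so $y_i\notin\acl(Cxy_{<i})$, and $(*)$ follows.

Suppose $\stp(a/E)$ is almost $\PP$-internal, and let $e$ be its canonical base.
Applying $(*)$ with $x=y=a$ gives $a\in\acl(Aeb)$.
Put $C=\rho(e)$.
The tuple $e$ is algebraic over finitely many realisations $a_1,\dots,a_n$ of $p$, with $\PP$-reductions $b_1,\dots,b_n$ say.
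Hence $\stp(e/Cb_1\dots b_n)$ is almost $\mathbf R$-internal.
Since $e\ind_CI$, so is $\stp(e/C)$.

Let $e'\models\stp(e/Ca)$ be independent from $e$ over $Ca$.
Then $\stp(ee'/C)$ is almost $\mathbf R$-internal, so $b\ind_Cee'$ by $(*)$.
As $a$ lies in both $\acl(Aeb)$ and $\acl(Ae'b)$, we get $a\ind_{Ae}e'$ and $a\ind_{Ae'}e$.
Therefore $e=\cb(\stp(a/Aee'))\in\acl(Ae')$, and by the choice of $e'$ this forces $e\in\acl(Ca)$.
We have shown that $e\approx a$.
By Lemma~\ref{core}(a), $u\in\acl(Ae)\subseteq\acl(E)$.
\end{proof}

Here is what can be said under the hypotheses of Fact~\ref{mpfact}(c).

\begin{theorem}
\label{general}
Suppose $p$ is not almost $\PP$-internal, and consider the conditions:
\begin{itemize}
\item[(i)]
all fibrations of $p$ are over $\PP$,
\item[(ii)]
$q$ has no proper fibrations and $p$ has maximal variation,
\item[(iii)]
$q$ has no proper fibrations and $b\in\acl(E)$ whenever $\stp(a/E)$ is almost $\PP$-internal.
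\end{itemize}
Then {\em (iii)} implies {\em (ii)}, and {\em (ii)} implies {\em (i)}. Moreover:
\begin{itemize}
\item[(a)]
If the realisations of $q$ are not all $\PP$-equivalent, then {\em (i)} and {\em (ii)} are equivalent, and they imply that $a\in\acl(Aa')$ for every $a'\approx a$.
\item[(b)]
If $q$ is not almost $\PP$-internal, then all three are equivalent, and they imply that every almost $\PP$-internal extension of $p$ is algebraic.
\end{itemize}
\end{theorem}

\begin{proof}
Applying~(iii) to $E=Au$ gives $b\in\acl(Au)\cap I=\acl(Ac)$, and hence~(ii).
That~(ii) implies~(i) follows from Lemma~\ref{core}(d) and Fact~\ref{mpfact}(c).

Assume~(i), so that $q$ has no proper fibrations.
In both cases $u\notin\acl(Ab)$: in~(a) by the definition of the core, and in~(b) by Lemma~\ref{core}(c).
So $u\in\dcl(Aa)\setminus I$, and~(i) gives $a\in\acl(Au)$.
With Lemma~\ref{core}(a) this proves~(a).
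In case~(b), Fact~\ref{mpfact}(a) shows that $q$ is almost $\mathbf R$-internal.
So if $\stp(a/E)$ is almost $\PP$-internal then $a\in\acl(Au)\subseteq\acl(E)$, by Proposition~\ref{foreign}.
\end{proof}

\bigskip
\section{Canonical Descent}
\label{descent-section}

\noindent
In this section and the next the theory is totally transcendental, $A=M$ is a model, and $\PP$ consists of a $0$-definable algebraically closed field $\C$ of characteristic zero.
We assume that $\C$ is \emph{pure}: all subsets of $\C^n$ definable with parameters are constructible.
Algebraic groups are identified with their $\C$-points unless another field is indicated.
We write $H^0$ for the identity component of $H$, and $H_{\lin}$ for its largest connected linear subgroup.

Since $M$ is a model, the parameters witnessing almost internality over $M$ can be moved into $M$, so $I=\acl(M\C)$.
For a set $B$ put $k_B=\dcl(B)\cap\C$.
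We recall the standard consequences of purity and stable embeddedness.
We have $\acl(B)\cap\C=k_B^{\alg}$.
A $B$-definable subset of $\C^n$ is constructible over $k_B$, so if nonempty it has a point over $k_B^{\alg}$.
A $B$-definable group contained in $\dcl(B\C)$ is $B$-definably an algebraic group over $k_B$.
Finally, the realisations of $\tp(x/Bk_{Bx})$ form the orbit of $x$ under $\aut(\U/B\C)$.
In particular $\acl(\rho(x))=\acl(Mk_{Mx})$.

We use the binding group theorem in the following form; see~\cite[Appendix~B]{hrushovski}, \cite[\S7.4]{pillay96} and~\cite[\S2]{jm}.

\begin{fact}
\label{binding}
Suppose $k_B$ is algebraically closed and $r\in S(B)$ is $\C$-internal.
There are a $B$-definable set $Q$, an algebraic group $Z$ over $k_B$, and a $B$-definable free and transitive right action of $Z$ on $Q$, such that $Q$ is a single orbit of $\aut(\U/B\C)$ and $r(\U)\subseteq\dcl(B\C e)$ for each $e\in Q$.
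If $B=\acl(B)$ then $Z$ is connected.
\end{fact}

Here $Q$ is the set of $B$-conjugates of a fundamental system, chosen in a prime model over $B$, for a $\C$-internal formula in $r$.
Fix $e\in Q$.
The equation $g(e)=ez_g$ defines a surjective homomorphism $g\mapsto z_g$ from $\aut(\U/B\C)$ to $Z$.
So every element of $\dcl(B\C e)$ is interdefinable over $B\C$ with $eS\in Q/S$ for some algebraic subgroup $S\leq Z$, and $eS$, $eS'$ are interalgebraic over $B\C$ if and only if $S^0=(S')^0$.
Recall also that if $\tp(y/B)$ is stationary and almost $\C$-internal, then there is $x\in\dcl(By)$ with $y\in\acl(Bx)$ and $\tp(x/B)$ $\C$-internal; see~\cite[\S3]{jinmoosa}.

\begin{fact}
\label{rigid}
Let $Z$ be an algebraic group over an algebraically closed $k\subseteq\C$.
\begin{itemize}
\item[(a)]
Every finite subgroup of $Z$ is conjugate to one defined over $k$.
\item[(b)]
If $Z$ is connected reductive, the same holds for parabolic subgroups and for connected reductive subgroups.
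\item[(c)]
If $Z$ is an abelian variety or is connected reductive, then its connected normal algebraic subgroups are defined over $k$.
\end{itemize}
\end{fact}

These are classical.
For~(a), and for semisimple subgroups in~(b), the first cohomology with coefficients in the Lie algebra vanishes, so that conjugacy classes of homomorphisms are open and have $k$-points~\cite{weil,richardson}.
For a reductive subgroup one first conjugates the derived group, and then moves the central torus into a maximal $k$-torus of its centraliser.

The next lemma is what takes us from algebraic to definable closure.
The use of the normaliser of a torus is borrowed from the reduction of torsors to finite subgroups, as in~\cite{cgr}.

\begin{lemma}
\label{fixed}
Let $K$ be a field of characteristic zero, $L=K^{\alg}$, and $k\subseteq L$ an algebraically closed subfield.
Let $N$ be an algebraic group over $K$, and $\Gamma$ a group acting on $L$ by $K$-automorphisms.
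Let $\Delta$ be a nonempty set with a transitive right action of $N(L)$ and an action of $\Gamma$ with finite orbits, satisfying $\gamma(dn)=\gamma(d)\gamma(n)$.
Suppose that for each $d\in\Delta$ there is an $L$-isomorphism from $N$ to an algebraic group over $k$ that takes the stabiliser $N_d$ onto the group of $k$-points.
Then $\Gamma$ fixes a point of $\Delta$.
\end{lemma}

\begin{proof}
In this proof all points are $L$-points.
Call a closed subgroup $H\leq N$ \emph{constant at $d$} if $H\cap N_d$ is Zariski dense in $H$; that is, if $H$ is defined over $k$ in the model attached to $d$.
Then $H$ is constant at $dn$ if and only if $nHn^{-1}$ is constant at $d$.
If $H$ is constant at $d$ then so is $H^0$, and $dH=dH^0$ because each component of $H$ has a $k$-point.

Consider the pairs $(H,O)$ where $H$ is a connected $K$-subgroup of $N$ and $O\subseteq\Delta$ is a $\Gamma$-stable $H$-orbit at every point of which $H$ is constant.
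One such pair is $(N^0,\Delta)$.
Choose one with $\dim H$ minimal.

Let $T$ be a maximal torus of $H_{\lin}$ defined over $K$, let $H_1$ be its normaliser in $H$, and let $O_1$ be the set of points of $O$ at which $T$ is constant.
This set is stable under $\Gamma$ and $H_1$.
It is nonempty, since at any $d\in O$ some maximal torus is constant and all maximal tori are conjugate.
Suppose $d,dh\in O_1$ with $h\in H$.
Then $T$ and $hTh^{-1}$ are both constant at $d$, so they are conjugate by a $k$-point.
That is, $gh\in H_1$ for some $g\in H\cap N_d$, and $dh=d(gh)$.
So $O_1$ is an $H_1$-orbit.
As $H_1$ is constant at every point of $O_1$, the pair $(H_1^0,O_1)$ is among those considered.
By minimality $T$ is normal in $H$.
Hence $H_{\lin}$ is nilpotent and $H$ is solvable.

The derived group $H'$ is a connected $K$-subgroup, constant at every point of $O$.
The commutative group $H/H'$ acts transitively on $O/H'$, and the stabiliser is $(H/H')(k)$, computed at any $d\in O$.
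So $O/H'$ is a principal homogeneous space for
$$W=(H/H')(L)\big/(H/H')(k).$$
Multiplication by a positive integer on $H/H'$ is a finite surjective morphism over $k$, so $W$ is divisible and torsion-free.
Thus $\Gamma$ acts by affine transformations on an affine space over $\QQ$, and it fixes the barycentre of any of its finite orbits.
This fixed point is a $\Gamma$-stable $H'$-orbit in $O$.
By minimality $H'=H$.
So $H$ is trivial and $O$ is a single point.
\end{proof}

\begin{theorem}
\label{canonical}
Let $p=\tp(a/M)$ be any type of finite rank, and let $B\supseteq M$ be a relatively algebraically closed subset of $\dcl(Mb)$.
Then $q$ almost descends to $B$ if and only if $B$ contains the modulus $c$.
Moreover,
$$\min\{U(a'/M):a'\approx a\}=U(q)+U(c/M),$$
and the minimum is attained by an element of $\dcl(Ma)$.
\end{theorem}

\begin{proof}
If $a'\approx a$ then $U(a'/\rho(a'))=U(a'/I)=U(q)$, so $U(a'/M)=U(q)+U(\rho(a')/M)$.
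By Lemma~\ref{core} and Fact~\ref{mpfact}(b), it therefore suffices to find $a_0\in\dcl(Ma)$ with $a\in\acl(Mba_0)$ and $\rho(a_0)\subseteq\acl(Mc)$.
Put
$$V=\acl(Mu),\quad V_0=V\cap\dcl(Ma),\quad k=V\cap\C,\quad V_1=\dcl(V_0k),\quad K=k_{Ma},$$
and $L=K^{\alg}$.
Then $k_{V_1}=k\subseteq L$ and $\acl(Mk)=\acl(Mc)$.
The group $\Gamma=\aut(\U/Ma)$ fixes $V_0$ and $K$ pointwise, and $V,k,V_1,L$ setwise.

The canonical base of $\tp(a/V)$ is fixed by $\Gamma$, so $\tp(a/V_0)$ is stationary.
Its realisations are all $\PP$-equivalent, and it is almost $\C$-internal by Lemma~\ref{core}(c).
Choose $x\in\dcl(Ma)$ with $a\in\acl(V_0x)$ and $\tp(x/V_0)$ $\C$-internal.
Let $\Omega$ be the orbit of $x$ under $\aut(\U/V_0\C)=\aut(\U/V_1\C)$.
It is the set of realisations of $\tp(x/V_0K)$.

\begin{claim}
\label{trivialise}
There is a $V_0\C$-definable bijection from $\Omega$ to a $V_1$-definable set.
The $V_0\C$-definable permutations of $\Omega$ are uniformly definable.
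\end{claim}

\begin{proof}[Proof of Claim~\ref{trivialise}]
Apply Fact~\ref{binding} to $\tp(x/V_1)$, so that $x$ is interdefinable over $V_1\C$ with some $eS$.
Let $\tau\in\aut(\U/V_1)$ and write $\tau(e)=ez$.
Then $\tau(x)$ is interdefinable over $V_1\C$ with $ez\tau(S)z^{-1}$.
Since $\tau(a)\approx a$, it is also interalgebraic over $V_1\C$ with $x$.
Hence
$$S^0=z\tau(S^0)z^{-1}.$$
Letting $\tau$ range over $\aut(\U/V_1\C)$ shows that $S^0$ is normal in $Z$.
Then $\tau(S^0)=S^0$ for all $\tau$, so $S^0$ is defined over $k$.
By Fact~\ref{rigid}(a) applied to $Z/S^0$, a conjugate of $S$ is defined over $k$.
After changing $e$ we may assume that $S$ itself is.
Then $Q/S$ is $V_1$-definable and is the orbit of $eS$, so $x\mapsto eS$ extends to the required bijection.

A $V_1\C$-definable permutation of $Q/S$ sends $eS$ to $ezS$ for some $z\in Z$.
As $Q$ is a single orbit, it sends $e'S$ to $e'zS$ for every $e'\in Q$.
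This gives the uniformity.
\end{proof}

So $\Omega$ is $V_0K$-definable, and its $V_0\C$-definable permutations form a $V_0K$-definable group $N$ contained in $\dcl(V_0\C)$.
We identify $N$, over $V_0K$, with an algebraic group over $K$.
Then $N(L)$ consists of the $V_0L$-definable permutations.

By a \emph{trivialisation} we mean a $V_0L$-definable bijection $\phi:\Omega\to Y$ with $Y$ definable over $V_1$.
One exists by Claim~\ref{trivialise}, since the parameters from $\C$ can be specialised to $L$.
Call $\phi$ and $\psi$ equivalent if $\psi\phi^{-1}$ is $V_1$-definable, and let $\Delta$ be the set of classes.
We check the hypotheses of Lemma~\ref{fixed}.

The group $\Gamma$ acts on $\Delta$, with finite orbits because trivialisations are $\acl(Ma)$-definable.
The group $N(L)$ acts compatibly by composition.
Given $\phi:\Omega\to Y$ and $\psi:\Omega\to Y'$, specialising the parameters of $\psi\phi^{-1}$ from $\C$ to $k$ yields a $V_1$-definable bijection $\theta:Y\to Y'$.
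Then $n=\phi^{-1}\theta^{-1}\psi\in N(L)$, and $\phi n$ is equivalent to $\psi$.
So the action is transitive.
Finally, the $V_1\C$-definable permutations of $Y$ form an algebraic group $N'$ over $k$, whose $k$-points are the $V_1$-definable ones.
The map $n\mapsto\phi n\phi^{-1}$ is a definable isomorphism $N\to N'$ over $L$, hence an algebraic one as the characteristic is zero.
It takes the stabiliser of the class of $\phi$ onto $N'(k)$.

Lemma~\ref{fixed} now gives a trivialisation $\phi:\Omega\to Y$ whose class is fixed by $\Gamma$.
Let $y=\phi(x)\in\acl(Ma)$.
For $\gamma\in\Gamma$ we have $\gamma(y)=\gamma(\phi)(x)\in\dcl(V_1y)$.
Let $a_0\in\dcl(Ma)$ consist of $u$ and a code for the finite set $\Gamma y$.
Then $\acl(Ma_0)=\acl(V_1y)$.
As $x\in\dcl(V_0Ly)$, we have $a\in\acl(Mba_0)$.
As $Y$ is a $V_1$-definable orbit of $\aut(\U/V_1\C)$, every $V_1$-definable function $Y\to\C$ is constant, so $k_{V_1y}=k$.
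Hence $\acl(\rho(a_0))=\acl(Mk)=\acl(Mc)$, as required.
\end{proof}

\bigskip
\section{All Fibrations over $\C$}
\label{field-section}

\noindent
We keep the assumptions of \S\ref{descent-section}.
Suppose $q$ is almost $\C$-internal, and choose $x\in\dcl(Ma)$ with $a\in\acl(Mbx)$ and $\tp(x/Mb)$ $\C$-internal.
Let $\Omega$ now be the set of realisations of this stationary type, and $G$ the group of permutations of $\Omega$ induced by $\aut(\U/\acl(Mb)\C)$.
Since $x\ind_{Mb}\C$, both $\Omega$ and $G$ are $Mb$-definable, the action is transitive, and $G$ is definably isomorphic to a connected algebraic group~\cite[\S2]{jm}.

\begin{definition}
We say that $q$ is \emph{of unipotent type} if it is almost $\C$-internal and, for every such choice of $x$, the group $G_{\lin}$ has a nontrivial unipotent radical.
\end{definition}

The first assertion below is in~\cite[Corollary~4.4]{jm}.

\begin{lemma}
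\label{primitive}
Suppose $q$ is almost $\C$-internal and has no proper fibrations.
Then $G$ is an abelian variety acting freely, or is linear.
If $G$ is reductive then the identity component $G_x^0$ of the stabiliser is reductive or parabolic.
\end{lemma}

\begin{proof}
An $Mb$-definable equivalence relation on $\Omega$ has either one class or finite classes.
So $G_{\lin}$ is transitive or trivial.
If it is trivial then $G$ is an abelian variety, and acts freely by faithfulness.
Otherwise $G=G_{\lin}G_x$.
Now $G_x$ meets the centre trivially, and $G$ modulo its centre is linear.
So $G_x$ is linear, and hence so is $G$.

Suppose $G$ is reductive.
Let $R_y$ be the unipotent radical of $G_y$, and consider the $Mb$-definable relation $R_y=R_{y'}$.
If it has one class then $R_x$ acts trivially, so $G_x^0$ is reductive.
If it has finite classes then $G_x$ has finite index in the normaliser of $R_x$.
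So $R_x$ is the unipotent radical of its own normaliser, which is then parabolic by the Borel--Tits theorem~\cite[\S30.3]{humphreys}, and equal to $G_x^0$.
\end{proof}

\begin{proposition}
\label{vertical}
Suppose $q$ is almost $\C$-internal, has no proper fibrations, and is not of unipotent type.
If $\stp(a/E)$ is almost $\C$-internal then $c\in\acl(E)$.
\end{proposition}

\begin{proof}
Choose $x$ so that $G_{\lin}$ is reductive.
As $c\in\dcl(Ma)$, we may extend $E$ independently from $a$ and assume that it is a model.
Then $a\in\acl(Ed)$ for a tuple $d$ from $\C$.
Let $e_0=\cb(ad/E)$ and $B=\acl(\rho(e_0))\subseteq E$.
The tuple $e_0$ is algebraic over finitely many realisations $a_id_i$ of $\tp(ad/E)$.
Each $d_i$ is in $I$, and each $a_i$ is almost $\C$-internal over its reduction.
As $e_0\ind_BI$, it follows that $\tp(e_0/B)$ is almost $\C$-internal.
So Fact~\ref{binding} gives a $B$-definable $Q$, a connected $Z$ over $k_B$, and $e\in Q$ with $a\in\acl(B\C e)$.

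Let $B'=\acl(Bb)$, and let $\widetilde G$ be the binding group of $Q\cup\Omega$ over $B'$; that is, the group of permutations induced by $\aut(\U/B'\C)$.
It is connected since $B'$ is algebraically closed.
There are definable homomorphisms $\pi:\widetilde G\to Z$, given by $g\mapsto z_g$, and $\pi':\widetilde G\to G$.
As $B'\subseteq\acl(M\C)$ their images have finite index, so both are surjective.
The kernel of $\pi$ fixes $Q$ pointwise and has a finite orbit at $x$.
Being normal, it has finite orbits on all of $\Omega$.
Its identity component therefore acts trivially, and $\pi$ is an isogeny.

Put $S=\pi(\widetilde G_x)^0$ and $Z_1=\pi(\ker\pi')^0\leq S$.
The stabilisers of $eS$ and $x$ in $\widetilde G$ are commensurable, so $eS\approx x\approx a$.
The group $Z/Z_1$ is isogenous to $G$, with $S/Z_1$ corresponding to $G_x^0$.
By Lemma~\ref{primitive}, $Z/Z_1$ is an abelian variety or is reductive.
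It is thus a quotient of $Z/Z_{\lin}$ or of the largest reductive quotient of $Z$, and Fact~\ref{rigid}(c) shows that $Z_1$ is defined over $k_B$.
Again by Lemma~\ref{primitive}, $S/Z_1$ is trivial, reductive or parabolic.
By Fact~\ref{rigid}(b) we may change $e$ and assume that $S$ is defined over $k_B$.

Now $y=eS$ lies in $Q/S$, a $B$-definable orbit of $\aut(\U/B\C)$.
So $k_{By}=k_B$, and $\rho(y)\subseteq B$.
As $y\approx a$, Lemma~\ref{core}(a) gives $c\in B\subseteq E$.
\end{proof}

We can now complete Theorem~\ref{general} in this setting.

\begin{theorem}
\label{main}
Suppose $p=\tp(a/M)$ is not almost $\C$-internal.
Then the following are equivalent:
\begin{itemize}
\item[(i)]
all fibrations of $p$ are over $\C$,
\item[(ii)]
$q$ has no proper fibrations and $p$ has maximal variation.
\end{itemize}
Unless $q$ is of unipotent type, they are also equivalent to:
\begin{itemize}
\item[(iii)]
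$q$ has no proper fibrations and $b\in\acl(E)$ whenever $\stp(a/E)$ is almost $\C$-internal.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{general} we need only derive~(ii) and~(iii) from~(i).
By Theorem~\ref{canonical}, $q$ almost descends to $\acl(Mc)\cap\dcl(Mb)$.
By Fact~\ref{mpfact}(c) this set is all of $\dcl(Mb)$, and $q$ has no proper fibrations.
So~(ii) holds.
If $q$ is not almost $\C$-internal then~(iii) holds by Theorem~\ref{general}(b).
Otherwise~(iii) follows from Proposition~\ref{vertical}, as $b\in\acl(Mc)$.
\end{proof}

\bigskip
\section{Consequences for $\ccm$}
\label{ccm-section}

\noindent
In $\ccm$ the standard model is $\dcl(\emptyset)$, and the field $\C$ on the affine line is pure.
So \S\S\ref{descent-section}--\ref{field-section} apply to the generic type of any irreducible compact complex space $X$.
We use the dictionary of~\cite[\S4]{mp}.
A \emph{fibration} is a dominant meromorphic map with irreducible general fibres, and the $\PP$-reduction is the algebraic reduction $f:X\to B$.
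The type $q$ has no proper fibrations when $f$ is \emph{minimal}, meaning that it does not factor through a space of intermediate dimension.
Relatively algebraically closed subsets of $\dcl(b)$ correspond to fibrations $B\to S$.
The map $f$ \emph{almost descends to $S$} when $X$ has a generically finite dominant meromorphic map, over $B$, to the strict pull back of a fibration $\widehat X\to S$.

Let us call $X$ and $X'$ \emph{$\PP$-equivalent} if they have $\PP$-equivalent generic points.
This says that there are a projective variety $T$ and an irreducible analytic $W\subseteq X\times X'\times T$, projecting onto $X$ and $X'$, that is generically finite over its images in $X\times T$ and $X'\times T$.
Generically finite covers and algebraic base changes of $f$ do not change the class of $X$.
Theorem~\ref{canonical} translates as follows.

\begin{theorem}
\label{canonicalccm}
Let $f:X\to B$ be the algebraic reduction of an irreducible compact complex space.
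There is a fibration $B\to S$, unique up to bimeromorphism, such that $f$ almost descends along a fibration $B\to S'$ if and only if $B\to S$ factors through $B\to S'$.
The least dimension of a space $\PP$-equivalent to $X$ is $\dim X-\dim B+\dim S$, and it is attained by a meromorphic image of $X$.
\end{theorem}

Below, \emph{very general} means outside a countable union of proper analytic subsets.

\begin{theorem}
\label{mainccm}
Suppose moreover that $X$ is not Moishezon.
Then the following are equivalent:
\begin{itemize}
\item[(i)]
Every meromorphic image of $X$ of smaller dimension is Moishezon.
\item[(ii)]
$f$ is minimal and $X$ is not $\PP$-equivalent to a space of smaller dimension.
\end{itemize}
If $X$ is of K\"ahler-type then they are also equivalent to:
\begin{itemize}
\item[(iii)]
$f$ is minimal and contracts to a point every irreducible Moishezon subvariety through a very general point of $X$.
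\end{itemize}
\end{theorem}

\begin{proof}
The equivalence of~(i) and~(ii) is by Theorems~\ref{main} and~\ref{canonicalccm}.
For the rest we may assume $f$ holomorphic.
If $\dim S<\dim B$, the components of the general fibres of $X\to\widehat X$ are generically finite over the fibres of $B\to S$.
They are Moishezon and are not contracted.
So~(iii) implies~(ii).

Assume~(i), with $X$ of K\"ahler-type.
If $q$ is almost $\C$-internal then it is $\C$-internal and its binding group is an abelian variety.
This is shown in the proof of~\cite[Proposition~4.3]{mp}, using a theorem of Fujiki; see also~\cite{jm}.
So $q$ is not of unipotent type, and Theorem~\ref{main}(iii) holds.

An irreducible Moishezon subvariety that is not contracted contains, through each of its points, an irreducible curve that is not contracted.
So it suffices to treat curves.
The Douady space of $X$ has countably many irreducible components and they are compact; see~\cite{sat}.
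Hence the irreducible curves not contracted by $f$ lie in countably many compact irreducible families whose general member is such a curve.
Suppose one of these families covers $X$, and let $(t,a)$ be a generic point of its incidence space.
Then $a$ is generic in $X$, $\dim(a/t)=1$, and $f(a)\notin\acl(t)$.
So $a\in\acl(t,f(a))$, and $\stp(a/t)$ is almost $\C$-internal.
This contradicts Theorem~\ref{main}(iii).
Each family therefore sweeps out a proper analytic subset of $X$.
\end{proof}

A compact K\"ahler manifold is \emph{generalised hyperk\"ahler} if its space of holomorphic $2$-forms is spanned by one generically nondegenerate form.
Such manifolds satisfy~(i) by~\cite[Theorem~2.3(1)]{cop}.
So the non-descent statement of~\cite[Corollary~4.7]{mp} improves to:

\begin{corollary}
A nonalgebraic generalised hyperk\"ahler manifold is not $\PP$-equivalent to any space of smaller dimension, and its algebraic reduction contracts every irreducible Moishezon subvariety through a very general point.
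\end{corollary}

\bigskip
\section{Consequences for $\dcf$}
\label{dcf-section}

\noindent
With $\C$ the field of constants, Theorems~\ref{canonical} and~\ref{main} apply to every irreducible finite dimensional $\delta$-variety over a differentially closed field.
We use this setting to show that their hypotheses are needed.

Let $A=\QQ(s)^{\alg}$ with $\delta s=1$, let $M$ be a differential closure of $A$, and let $F=\acl(M\C)$.
The Kolchin--Ostrowski theorem~\cite{kolchin} says that if elements with derivatives in a $\delta$-field containing $\C$ are algebraically dependent over that field, then a nontrivial $\C$-linear combination of them lies in it.

\begin{lemma}
\label{poles}
Suppose $\beta_1,\dots,\beta_n\in\C$ are distinct and transcendental, $\lambda_1,\dots,\lambda_n\in\C$, and $\sum_i\lambda_i/(s-\beta_i)=\delta g$ with $g\in F$.
Then every $\lambda_i$ is zero.
\end{lemma}

\begin{proof}
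Taking a trace, we may assume $g\in M(\C)$.
The elements of $M$ are differentially algebraic, and $M$ is linearly disjoint from $\C$ over $\QQ^{\alg}$.
So $g$ is in the fraction field of $R\otimes\C$, for some smooth finitely generated $\QQ^{\alg}$-algebra $R\subseteq M$ that contains $s$ and is closed under $\delta$.
As $\beta_i$ is transcendental, $s-\beta_i$ has a simple zero along some prime divisor of $\operatorname{Spec}(R\otimes\C)$.
The derivation preserves the local ring there, and $\delta(s-\beta_i)=1$.
So $\delta g$ has either no pole or a pole of order at least two along this divisor.
Hence $\lambda_i=0$.
\end{proof}

First, the exception in Theorem~\ref{main} does occur.

\begin{example}
\label{exunipotent}
Let $b_1,b_2$ be algebraically independent constants, let
$$\delta y=\frac1{s-b_1}+\frac{b_2}{s+b_1},$$
and put $a=(b_1,b_2,y)$.
Then $\tp(a/M)$ satisfies {\em (i)} and {\em (ii)} of Theorem~\ref{main}, but not {\em (iii)}.
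\end{example}

\begin{proof}
By Lemma~\ref{poles}, $y\notin F$.
So $b=(b_1,b_2)$ is the reduction, and $q$, being of order one, has no proper fibrations.
If $(b_1',b_2',y')\approx a$ realises the same type, then $y'-\lambda y\in F$ for some nonzero constant $\lambda$.
Lemma~\ref{poles} shows that $(b_1',b_2')$ is $(b_1,b_2)$ or $(-b_1,b_2^{-1})$.
So the variation is maximal, by Lemma~\ref{core}(b).
On the other hand, if $y_1,y_2$ are primitives of $1/(s-b_1)$ and $1/(s+b_1)$, independent from $a$ over $Mb_1$, then $y\in y_1+b_2y_2+\C$.
So $\stp(a/Mb_1)$ is $\C$-internal, while $b_2\notin\acl(Mb_1)$.
\end{proof}

Secondly, an algebraically closed base cannot replace a model in Theorems~\ref{canonical} and~\ref{main}, and so Theorem~\ref{general}(a) needs its hypothesis on $q$.

\begin{example}
\label{exheisenberg}
Let $t$ be a transcendental constant, and take $x,y\in M$ and $z$ with
$$\delta x=\frac1s,\qquad\delta y=\frac1{s-1},\qquad\delta z=\frac x{s-1}+\frac1{s-t}.$$
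The reduction of $\tp(t,x,y,z/A)$ almost descends to $A(t,x)$ and to $A(t,y)$, but not to their intersection $A(t)$.
All fibrations of $\tp(t,x,z/A)$ are over $\C$, but this type does not have maximal variation.
\end{example}

\begin{proof}
Take $w\in M$ with $\delta w=x/(s-1)$.
Each of $t,x,y,w$ satisfies a linear differential equation over $A$, and so lies in $I=\Int_A(\C)\subseteq F$.
By Lemma~\ref{poles}, $z-w\notin F$.
So the two reductions are $(t,x,y)$ and $(t,x)$.
The two descents are witnessed by $(t,x,z)$ and $(t,y,z-xy)$, as $\delta(z-xy)\in A(t,y)$.

By Kolchin--Ostrowski $x,y$ are algebraically independent over $\acl(A\C)$, and hence so are $x,y,z$.
They generate a Picard--Vessiot extension of $A(t)^{\alg}$, whose group is the Heisenberg group of maps $(x,y,z)\mapsto(x+\alpha,y+\beta,z+\alpha y+\gamma)$.
A descent to $A(t)$ would give an intermediate $\delta$-field of transcendence degree one over which, together with $x$ and $y$, the element $z$ is algebraic.
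This would correspond to a two-dimensional subgroup meeting the centre in a finite set, and there is none.
It follows that the reduction of $\tp(t,x,z/A)$ does not almost descend to $A(t)$ either.

Suppose $(t',x',z')\approx(t,x,z)$ has the same type over $A$.
Then $x'-x\in\C$, so $w'=w+(x'-x)y\in F$, and $\delta(z'-w')=1/(s-t')$.
As $z'-w'$ and $z-w$ are interalgebraic over $F$, Kolchin--Ostrowski and Lemma~\ref{poles} give $t'=t$.
By Lemma~\ref{core}(b) and~(d), any relatively algebraically closed subset of $A(t,x)$ to which the reduction almost descends contains $t$.
It is not $A(t)$, so it is $A(t,x)$.
By Fact~\ref{mpfact}(c), all fibrations of $\tp(t,x,z/A)$ are over $\C$.
But $(t,x,z)\approx(t,z-w)$, whose reduction is $t$, so the variation is not maximal.
\end{proof}

\bigskip
\section{An aside on multidimensionality}
\label{multi-section}

\noindent
Conjecture~II of~\cite{mpk} asserts that the theory of compact complex spaces of K\"ahler-type is nonmultidimensional.
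By~\cite[Remark~5.6]{mpk}, this means that if a fibration of K\"ahler-type spaces has simple generic fibres, then any two of them are in generically finite-to-finite correspondence.
We show that the variation in Theorem~\ref{mainccm} can be visible in the simple fibres themselves.
The construction is that of Kuga's families over Shimura curves~\cite{kuga}, except that the complex structure at a ramified real place is chosen transcendentally.

\begin{theorem}
\label{multi}
There is a compact K\"ahler fivefold $X$, with a holomorphic submersion $f:X\to B$ onto a curve whose fibres are complex tori, such that
\begin{itemize}
\item[(a)]
almost every fibre, in the sense of measure, has no proper infinite analytic subset, and
\item[(b)]
for almost every $(t,t')\in B^2$ there is no generically finite-to-finite correspondence between $X_t$ and $X_{t'}$.
\end{itemize}
The map $f$ is the algebraic reduction, and $X$ satisfies the conditions of Theorem~\ref{mainccm}.
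The theory of compact complex spaces of K\"ahler-type is multidimensional.
\end{theorem}

\begin{proof}
Let $D$ be the quaternion algebra $(-1,\sqrt2)$ over $K=\QQ(\sqrt2)$.
It is a division algebra, and $D_\RR=D\otimes_\QQ\RR=M_2(\RR)\times\HH$.
Write $\xi_1,\xi_2$ for the components of $\xi\in D$, and $D_0$ for the elements of reduced trace zero.
Let $\Lambda$ be an order in $D$, and $\Gamma$ a torsion-free subgroup of finite index in its group of units of reduced norm one.
Through $\gamma\mapsto\gamma_1$, the group $\Gamma$ acts freely and properly discontinuously on the upper half plane $\mathfrak h$, with compact quotient $B$; see~\cite[Chapter~38]{voight}.

Fix $j\in\HH$ with $j^2=-1$, to be specified later, and make $\HH$ a complex vector space by left multiplication by $j$.
Give $\mathfrak h\times D_\RR$ the complex structure for which
$$(\tau,m,h)\longmapsto(\tau,w,h)\in\mathfrak h\times\CC^2\times\HH,\qquad w=m\tbinom\tau1,$$
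is biholomorphic.
Let $\Lambda$ act by translation on $D_\RR$, and let $\gamma\in\Gamma$ act by $(\tau,\xi)\mapsto(\gamma_1\tau,\xi\gamma^{-1})$.
Define $\mu=\mu(\gamma,\tau)$ by $\gamma_1\binom\tau1=\mu\binom{\gamma_1\tau}1$.
In the complex co-ordinates, $\lambda\in\Lambda$ and $\gamma$ send $(\tau,w,h)$ to
$$\big(\tau,\ w+\lambda_1\tbinom\tau1,\ h+\lambda_2\big)\qquad\text{and}\qquad\big(\gamma_1\tau,\ \mu^{-1}w,\ h\gamma_2^{-1}\big)$$
respectively.
Both maps are holomorphic.
The quotient by $\Lambda\rtimes\Gamma$ is a compact complex fivefold $X$ with a submersion $f:X\to B$.
The fibre over the image of $\tau$ is the torus $T_\tau=D_\RR/\Lambda$ with complex structure
$$J(m,h)=(mJ_\tau,jh),$$
where $J_\tau$ is the real matrix, of trace zero, with $J_\tau\binom\tau1=i\binom\tau1$.

\begin{claim}
\label{kaehler}
$X$ is K\"ahler.
\end{claim}

\begin{proof}[Proof of Claim~\ref{kaehler}]
Let $y=\operatorname{Im}\tau$ and $v=\operatorname{Im}w$.
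The hermitian metric
$$\frac{|d\tau|^2}{y^2}+\frac2y\Big|dw-\frac vy\,d\tau\Big|^2+|dh|^2$$
is the complex Hessian of $-4\log y+4|v|^2/y+|h|^2$, so it is K\"ahler.
Its first term is invariant, and so is its last because $|\gamma_2|=1$.
For the middle term, note that $dw-(v/y)\,d\tau=(dm)\binom\tau1$.
This is unchanged by translations and is divided by $\mu$ under $\gamma$, while $y$ is divided by $|\mu|^2$.
So the metric descends to $X$.
\end{proof}

Let $(\alpha,\beta)\in D_0\oplus D_0$ act on $D$ by $\xi\mapsto\alpha\xi+\xi\beta$.
Then $J$ is the action of the element $\big((0,j),(J_\tau,0)\big)$ of $(D_0\oplus D_0)\otimes\RR$.
By nondegeneracy of the trace form, a $\QQ$-linear functional on $D_0\oplus D_0$ corresponds to a pair $(\alpha,\beta)\in D_0\oplus D_0$, and its value at this element is
$$\trd(\alpha_2j)+\trd(\beta_1J_\tau).$$
If this vanishes for all $(\tau,j)$ then, replacing $j$ by $-j$, so does each summand.
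As the $j$ and the $J_\tau$ span the trace zero parts of $\HH$ and $M_2(\RR)$, we get $\alpha=\beta=0$.
The nonzero functionals thus give countably many nonzero real-analytic functions on $\mathfrak h\times S^2$.
Fix $j$ so that none of them vanishes identically in $\tau$, and call $\tau$ \emph{good} if none vanishes at $(\tau,j)$.
Almost every $\tau$ is good.
For good $\tau$, any system of $\QQ$-linear conditions satisfied by $J$ is satisfied by all of $D_0\oplus D_0$.

\begin{claim}
\label{simple}
If $\tau$ is good then $T_\tau$ has no nontrivial proper subtorus, and its N\'eron--Severi group is zero.
\end{claim}

\begin{proof}[Proof of Claim~\ref{simple}]
A subtorus gives a $\QQ$-subspace of $D$ whose real span is $J$-stable.
This subspace is stable under $D_0\oplus D_0$.
As $D_0$ generates $D$ as a ring, it is an ideal, and so is $0$ or $D$.

A N\'eron--Severi class gives an alternating $\QQ$-bilinear form $\Phi$ on $D$ satisfying $\Phi(J\xi,\eta)+\Phi(\xi,J\eta)=0$.
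The same identity then holds for $D_0\oplus D_0$.
Therefore
$$\Phi(\alpha\xi,\eta)=\Phi(\xi,\bar\alpha\eta)\qquad\text{and}\qquad\Phi(\xi\alpha,\eta)=\Phi(\xi,\eta\bar\alpha)$$
for all $\alpha\in D_0$, and hence for all $\alpha\in D$.
With $\ell=\Phi(1,\cdot)$ we get $\Phi(\alpha,\eta)=\ell(\bar\alpha\eta)=\ell(\eta\bar\alpha)$.
So $\ell$ vanishes on commutators, which span $D_0$.
For $\alpha\in K$ we have $\ell(\alpha)=\Phi(\alpha,1)=-\ell(\alpha)$.
Thus $\ell=0$ and $\Phi=0$.
\end{proof}

By Ueno's theorem~\cite[\S10]{ueno}, an irreducible subvariety of a complex torus, taken modulo its connected stabiliser, lies in a translate of an abelian variety.
If $\tau,\tau'$ are good then, by Claim~\ref{simple}, no quotient of $T_\tau\times T_{\tau'}$ contains a nonzero abelian variety.
So all irreducible subvarieties of $T_\tau\times T_{\tau'}$ are translates of subtori.
This gives~(a), and shows that $T_\tau$ and $T_{\tau'}$ are in correspondence only if they are isogenous.
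An isogeny is an element of the countable group $\operatorname{GL}_\QQ(D)$ conjugating one complex structure to the other.
As $\tau\mapsto J_\tau$ is injective, each $T_\tau$ is isogenous to $T_{\tau'}$ for only countably many $\tau'$.
This gives~(b).

By~(a), a meromorphic function on $X$ is constant on almost every fibre, so $f$ is the algebraic reduction.
Also by~(a), $f$ is minimal.
By~(b) it does not almost descend to a point.
So $\dim S=\dim B$ in Theorem~\ref{canonicalccm}, and Theorem~\ref{mainccm}(ii) holds.

Finally, dimension is definable in families, and a formula true of the generic point of $B$ or $B^2$ holds on a nonempty Zariski open set.
So~(a) shows that the generic fibre of $f$ is strongly minimal, and~(b) shows that the fibres over two independent generic points are orthogonal.
The generic fibre is therefore orthogonal to the standard model, and the theory is multidimensional.
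\end{proof}

The base here is algebraic.
Campana has recently conjectured isotriviality for K\"ahler fibrations with simple fibres over a base of algebraic dimension zero~\cite{campana26}, and the example does not bear on that case.

\end{document}
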